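\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{remark}
\newtheorem{nota}{Remark}
\newcommand{\re}{\mathbb R}
\newcommand{\oM}{\overline M}
\newcommand{\og}{\overline g}
\newcommand{\oN}{\overline\nabla}
\newcommand{\oR}{\overline R}
\newcommand{\oRic}{\overline{\rm Ric}}
\newcommand{\oSec}{\overline{\rm Sec}}
\newcommand{\tg}{\widehat g}
\newcommand{\tN}{\widehat\nabla}
\newcommand{\tSec}{\widehat{\rm Sec}}
\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{Mean curvature flow of graphs in warped products:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\oM=M\times_\p\re$ be a warped product over a complete manifold $M$.
We give a short proof of the theorem of Borisenko and Miquel that a locally
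Lipschitz graph over $M$ evolves by mean curvature, for all positive time,
through smooth graphs. The proof needs no pole in $M$, and it uses a lower
bound for the sectional curvature of $\oM$ in place of bounded geometry. We
also recover their convergence result under weaker hypotheses.
\end{abstract}

\section{Introduction}

A family of immersions $F(\cdot,t)$ of an $n$-manifold $M$ in a Riemannian
$(n+1)$-manifold $(\oM,\og)$ moves by mean curvature flow when
\begin{equation}\label{mcf}
\frac{\partial F}{\partial t}=HN .
\end{equation}
Here $N$ is a unit normal, $AY=-\oN_YN$, $h(Y,Z)=\langle AY,Z\rangle$ and
$H={\rm tr}\,A$. We write $M_t$ for the hypersurface at time $t$.

Ecker and Huisken \cite{EH1,EH2} proved that the flow of an entire locally
Lipschitz graph in $\re^{n+1}$ exists for all time. Unterberger \cite{Un} did
the same for radial graphs in hyperbolic space. Both ambient spaces are warped
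products $\oM=M\times_\p\re=(M\times\re,\ \tg+\p^2ds^2)$, with $(M,\tg)$
complete and $\p$ a positive smooth function on $M$. Borisenko and Miquel
\cite{BM} treated all such spaces in which $M$ is compact or has a pole, and
in which the curvature of $M$, its covariant derivatives and the quotients
$|\tN^m\p|/\p$ are bounded. Their main theorem (Theorems 9, 11 and 13, in the
numbering of the arXiv version) is:

\medskip
(A) {\it Every locally Lipschitz graph $M_0$ over $M$ is the initial condition
of a mean curvature flow defined on $[0,\infty[$, and $M_t$ is a smooth graph
over $M$ for $t>0$.}
\medskip

\noindent They complement it with a convergence result (Theorems 15 and 16):

\medskip
(B) {\it Under a negative pinching condition on the curvature, if $M_0$ has
bounded $|A|$ and lies at bounded distance from $M\times\{0\}$, then $M_t$
converges smoothly to $M\times\{0\}$.}
\medskip

The proof of (A) in \cite{BM} estimates the gradient, the curvature and, by
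induction, every $\nabla^mA$. The curvature estimates are done once for smooth
data and again for Lipschitz data, and the solution is a limit of solutions of
Dirichlet problems. The closest later work we know is that of de Oliveira, de
Lira and Soares \cite{OLS}, who prove a result of type (A) for a modified flow
over a manifold with a pole; see also \cite{FLS}. They too work on bounded
domains. They use height barriers made of constant mean curvature caps,
interior and boundary gradient estimates, and bounds for $A$ and its
derivatives.

In this paper we prove (A) for {\it every complete $M$ such that the sectional
curvature of $\oM$ is bounded from below} (Theorem \ref{main}). In particular
the pole, a hypothesis which the authors of \cite{BM} suggested might be
weakened, can be dropped. The proof has three steps.

\begin{enumerate}
\item Up to a factor $e^{nt}$, the function $w=\langle N,\partial_s\rangle$ is
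a positive supersolution of the heat equation on $M_t$. Since this condition is
linear, we localize by adding a barrier instead of multiplying by a cut-off
function. No gradient terms appear, and the cut locus causes no difficulty.
\item One more use of the maximum principle gives $|A|\le C/\sqrt t$ locally.
This is integrable in time, so it also bounds the height and shows that the
initial condition is attained. Linear Schauder theory then gives the higher
derivatives, and the evolution of $\nabla^mA$ is never needed.
\item The approximate solutions are flows over closed manifolds which contain
large balls of $M$. So there are no boundary value problems and no boundary
estimates.
\end{enumerate}

The plan of obtaining an entire solution from interior estimates is that of
\cite{EH2}, and most of the separate ingredients are known. The equation for
$w$ is classical. It appears in \cite{OLS,FLS}, where it is converted into a
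nonlinear equation for $1/w$. Step 2 is a compressed form of the curvature
estimate of \cite{EH2}, with a weight that goes back to Caffarelli, Nirenberg
and Spruck \cite{CNS}. The treatment of the cut locus is Calabi's \cite{Ca},
and doubling a domain is a familiar device in geometric flows. Our contribution
is to combine them so that the rest of the earlier proofs becomes unnecessary.
No result of \cite{BM} or \cite{EH2} is used, nor any estimate of De
Giorgi--Nash or Krylov--Safonov type.

Section \ref{prel} lists the standard facts that we quote, and section
\ref{setting} sets up the equation. The three steps occupy sections
\ref{graph}, \ref{LTE} and \ref{exist}, and complete the proof of (A). In
section \ref{conv} we prove (B) whenever the curvature of $\oM$ lies between
two negative constants, with no assumption on $|A|$.

\section{Preliminaries}\label{prel}

As in \cite{BM}, bars refer to $\oM$, hats to $(M,\tg)$, and plain symbols such
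as $\nabla$ and $\Delta$ to the induced metric of $M_t$. The manifold $M$ is
connected and has no boundary. We begin with the usual variation formulae.

\begin{lema}[\cite{Hu}, \S3; \cite{HP}, \S3]\label{var}
If a hypersurface moves with velocity $fN+Y$, with $Y$ tangent, then $H$ varies
at the rate $\Delta f+(|A|^2+\oRic(N,N))f+\langle Y,\nabla H\rangle$. Under
\eqref{mcf} one has $\oN_{\partial_t}N=-\nabla H$ and
\begin{equation}\label{simons}
\Big(\frac\partial{\partial t}-\Delta\Big)|A|^2\le
-2|\nabla A|^2+2|A|^4+c(n)\big(|\oR|\,|A|^2+|\oN\,\oR|\,|A|\big).
\end{equation}
\end{lema}

Next comes the Hessian comparison theorem in Calabi's form.

\begin{lema}[cf. \cite{Ca}, \cite{Pe}]\label{calabi}
Let $\oM$ be complete with $\oSec\ge-1$, and let $d$ be the distance to a point
$q$. Near any point $p$ there is a smooth function $\rho\ge\cosh d$ such that
$\rho=\cosh d$ and $\oN^2\rho<2\rho\,\og$ at $p$.
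\end{lema}

\begin{proof}
If $p=q$, take $\rho=\cosh d$. Otherwise move $q$ a small distance $\e$ along a
minimizing geodesic towards $p$, and let $d_\e$ be the distance to the new
point. It is smooth near $p$, and $\rho=\cosh(\e+d_\e)\ge\cosh d$, with equality
at $p$. By Hessian comparison, $\oN^2d_\e\le\coth d_\e\;\og$ on the orthogonal
complement of $\oN d_\e$. Hence $\oN^2\rho\le\sinh d\,\coth(d-\e)\,\og$ at $p$,
and this coefficient tends to $\cosh d$ as $\e\to0$.
\end{proof}

From parabolic theory we take two facts. The first is that a quasilinear
strictly parabolic equation on a closed manifold, with smooth initial
condition, has a smooth solution for a short time (\cite{HP}, \S7). The second
is the linear Schauder estimate. We write $|\cdot|_l$ for the norm of the
parabolic H\"older space $C^{l,l/2}$, where $l>0$ is not an integer.

\begin{lema}[\cite{LSU}, Ch. IV, Th. 10.1]\label{schauder}
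Let $\Omega'\Subset\Omega$ be balls in $\re^n$, and let $0\le t_0<t_1<T$. Let
$u$ be a smooth solution of $\partial_tu=a^{ij}u_{ij}+b$ on
$\Omega\times[t_0,T]$, with $(a^{ij})\ge\Lambda^{-1}I$ and
$\sup|u|,\ |a^{ij}|_l,\ |b|_l\le\Lambda$. Then $|u|_{l+2}\le C$ on
$\Omega'\times[t_1,T]$, where $C$ depends only on $l$, $\Lambda$, the balls,
$t_1-t_0$ and an upper bound for $T$. One may take $t_1=t_0$ if $C$ is also
allowed to depend on the $C^{l+2}$ norm of $u(\cdot,t_0)$.
\end{lema}

The last lemma is needed only for (B).

\begin{lema}[cf. \cite{BO}, \cite{Gr}]\label{tube}
In a complete simply connected manifold with $\oSec\le-k^2<0$, let $\ell$ be
the distance to a complete connected totally geodesic hypersurface. Then
$\ell^2$ is smooth, and
$\oN^2\ell\ge k\tanh(k\ell)\,(\og-d\ell\otimes d\ell)$ where $\ell>0$.
\end{lema}

\section{The geometric setting}\label{setting}

\subsection{The warped product}

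From now on $M$ is complete and $\oM=M\times_\p\re$. Then $\oM$ is complete.
Its sectional curvatures are convex combinations of those of $M$ and of the
values of $-\tN^2\p/\p$ on unit vectors \cite{BO}. So the hypotheses of
\cite{BM} imply that $\oSec$ is bounded from below. Whenever this holds we can
arrange that $\oSec\ge-1$, by multiplying $\og$ and $t$ by the same constant.

The translations in $s$ are isometries, so $X=\partial_s$ is a Killing field,
of length $\p$. {\it If $U\subset M$ is relatively compact, every smooth
translation invariant tensor is bounded on $U\times\re$.} This applies to
$\oR$, $\oN\,\oR$, $X$ and $\oN X$, and to the derivatives of $s$ and of any
smooth function on $M$. For this reason our local constants will not depend on
the height of the graph.

\subsection{The moving graph}

The graph of a function $u$ has the unit normal $N=w\,\oN(s-u)$, where
\begin{equation}\label{defw}
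w=\langle N,X\rangle=\big(\p^{-2}+|\tN u|^2\big)^{-1/2},\qquad 0<w\le\p .
\end{equation}
Thus a local gradient bound is the same as a positive lower bound for $w$. In a
chart of $M$, the tangent vectors $\partial_i+u_iX$ give
\begin{equation}\label{gh}
g_{ij}=\tg_{ij}+\p^2u_iu_j,\qquad h_{ij}=w\,\big(u_{ij}+b_{ij}(x,Du)\big).
\end{equation}
The smooth functions $b_{ij}$ collect the Christoffel symbols of $\og$, which
do not depend on $s$. The graphs of $u(\cdot,t)$ have normal velocity
$w\,\partial_tu$, so they move by mean curvature exactly when
\begin{equation}\label{pde}
\partial_tu=\frac Hw=g^{ij}(x,Du)\,\big(u_{ij}+b_{ij}(x,Du)\big).
\end{equation}
This quasilinear strictly parabolic equation is \eqref{mcf} up to tangential
diffeomorphisms: one recovers \eqref{mcf} locally by following the tangent
field $-(\partial_tu)X^\top$. As in \cite{EH2} and \cite[\S\S4, 7, 8]{BM}, a
mean curvature flow of graphs means a solution of \eqref{pde}.

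We regard functions on the moving graph as functions of $(x,t)$. Let $D_t$ be
the time derivative along the normal motion \eqref{mcf}, and put
$\LL=D_t-\Delta$. Where $\nabla f=0$, $D_tf$ equals the time derivative at
fixed $x$. Hence {\it $\LL f\le0$ at a minimum of $f$ over a cylinder, if it
is attained with $x$ interior and $t>0$}. This is the only maximum principle we
use.

\begin{lema}
Along a solution of \eqref{pde},
\begin{equation}\label{Lw}
\LL w=\big(|A|^2+\oRic(N,N)\big)\,w .
\end{equation}
If $f$ is a smooth time dependent function on $\oM$, and $E_1,\dots,E_n$ is an
orthonormal frame of $M_t$, then the restriction of $f$ satisfies
\begin{equation}\label{Lf}
\LL f=\partial_tf-\sum_i\oN^2f(E_i,E_i).
\end{equation}
\end{lema}

\begin{proof}
The motion with velocity $X=wN+X^\top$ does not change $H$. By Lemma \ref{var},
\[
\Delta w+\big(|A|^2+\oRic(N,N)\big)w+\langle X,\nabla H\rangle=0 .
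\]
Since $X$ is Killing,
$D_tw=-\langle\nabla H,X\rangle+H\langle N,\oN_NX\rangle
=-\langle\nabla H,X\rangle$. This gives \eqref{Lw}. For \eqref{Lf}, subtract
$\Delta f=\sum_i\oN^2f(E_i,E_i)+H\,N(f)$ from $D_tf=\partial_tf+H\,N(f)$.
\end{proof}

\section{Keeping the gradient bounded}\label{graph}

In this section $\oSec\ge-1$. Fix any point $x_0\in M$. Let $r$ be the distance
to $x_0$ in $M$, and let $B_R=\{r\le R\}$.

\begin{lema}\label{super}
Let $u$ solve \eqref{pde} on $B_R\times\,]0,T]$. Let $f\ge0$ be continuous on
$B_R\times[0,T]$, and smooth with $\LL f\ge0$ for $t>0$. If
$f(\cdot,0)\ge m>0$, then
\[
f\ge m\Big(1-e^{2nt}\,\frac{\cosh r}{\cosh R}\Big).
\]
\end{lema}

\begin{proof}
The function $Z=f+m\,e^{2nt}\cosh r/\cosh R$ is at least $m$ where $t=0$ or
$r=R$. Suppose that its minimum is less than $m$. It is then attained at some
$(x,t)$ with $r(x)<R$ and $t>0$. Put $p=(x,u(x,t))$ and $q=(x_0,u(x,t))$. The
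distance to $q$ in $\oM$ is at least $r$, with equality at $p$. So $Z$ still
has a local minimum at $(x,t)$ after we replace $\cosh r$ by the function
$\rho$ of Lemma \ref{calabi}. But at that point \eqref{Lf} gives
\[
\LL(e^{2nt}\rho)=e^{2nt}\Big(2n\rho-\sum_i\oN^2\rho(E_i,E_i)\Big)>0 .
\]
Since $\LL f\ge0$, this contradicts the maximum principle.
\end{proof}

As $\oRic\ge-n\,\og$, equation \eqref{Lw} gives $\LL(e^{nt}w)\ge0$. Taking
$f=e^{nt}w$, we obtain the gradient estimate.

\begin{teor}\label{grad}
Every smooth solution of \eqref{pde} on $B_R\times[0,T]$ satisfies
\[
w\ge e^{-nt}\Big(1-e^{2nt}\,\frac{\cosh r}{\cosh R}\Big)\min_{B_R}w(\cdot,0).
\]
\end{teor}

\section{Curvature estimate and long time existence when $M$ is compact}
\label{LTE}

Let $K\subset U\subset M$, with $K$ compact and $U$ open and relatively
compact. Fix $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ on $K$.
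In the next two lemmas {\it $u$ is a smooth solution of \eqref{pde} on
$U\times[0,T]$ with $w\ge2\delta>0$}. The letter $C$ denotes constants that
depend only on $\oM$, $K$, $U$, $\delta$ and an upper bound for $T$.

\begin{lema}\label{curv}
On $K\times\,]0,T]$ one has $|A|\le C/\sqrt t$ and
$|u(x,t)-u(x,0)|\le C\sqrt t$.
\end{lema}

\begin{proof}
Put $a=|A|$, $z=w-\delta$ and $\zeta=\sqrt t\,\chi$. Then
$\delta\le z\le\sup_U\p$ and $1+\theta\le w/z\le2$, where
$\theta=\delta/\sup_U\p$. We claim that $Q=\zeta a/z\le C$.

Consider a point where $Q$ attains its maximum. We may suppose that $\zeta>0$
and $a\ge1$ there, since otherwise $Q\le\sqrt T/\delta$. From \eqref{simons}
with $|\nabla a|\le|\nabla A|$, from \eqref{Lw}, and from \eqref{Lf}, we get
respectively
\[
\frac{\LL a}a\le a^2+C,\qquad
\frac{\LL z}z\ge(1+\theta)a^2-C,\qquad
\frac{\LL\zeta}\zeta\le\frac1{2t}+\frac C\chi\le\frac C{\zeta^2}.
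\]
Let $V=\nabla\log z$ and $W=\nabla\log\zeta$. Then $|W|\le C/\zeta$, and
$|V|\le Ca$ because $|\nabla w|\le|\oN X|+\p a$. At the maximum,
$\nabla\log a=V-W$. Using $\LL\log f=\LL f/f+|\nabla\log f|^2$ and
$\zeta^2\le T$, we find
\[
0\le\LL\log Q\le-\theta a^2+\frac C{\zeta^2}+|V-W|^2-|V|^2+|W|^2
\le-\theta a^2+\frac{Ca}\zeta+\frac C{\zeta^2}.
\]
Hence $\zeta a\le C$ at this point, which proves the claim.

On $K$ the claim gives $|A|\le C/\sqrt t$. Then
$|\partial_tu|=|H|/w\le C/\sqrt t$, and we integrate in $t$.
\end{proof}

\begin{lema}\label{higher}
Let $0<\tau<T$. Each derivative of $u$ of positive order is bounded on
$K\times[\tau,T]$, by a constant depending only on its order, on $\tau$ and on
the same data as $C$. One may take $\tau=0$ if the constant is also allowed to
depend on $u(\cdot,0)$.
\end{lema}

\begin{proof}
Apply Lemma \ref{curv} to a compact neighbourhood of $K$ in $U$, and work in a
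coordinate ball inside it. By \eqref{defw}--\eqref{pde}, for $t\ge\tau/2$ the
quantities $Du$, $D^2u$ and $\partial_tu$ are bounded and $(g^{ij})$ is
uniformly positive. After subtracting a constant, $u$ is bounded too. On a
smaller ball, comparing $u_i$ with a difference quotient of small step $\e$
gives
\[
|u_i(x,t)-u_i(x,t')|\le C_\tau\big(\e+|t-t'|/\e\big).
\]
The choice $\e=|t-t'|^{1/2}$ shows that $|Du|_{1/2}$ is bounded. Now a bound
for $|Du|_l$ bounds the coefficients of \eqref{pde} in the same norm. By Lemma
\ref{schauder} it therefore bounds $|Du|_{l+1}$ on a slightly smaller cylinder.
Iteration proves the first assertion.

For $\tau=0$, use $\zeta=\chi$ in the proof of Lemma \ref{curv}. Either $Q$ has
its maximum at $t=0$, or the same computation applies. So $|A|$ is bounded up
to $t=0$, and we repeat the argument using the last sentence of Lemma
\ref{schauder}.
\end{proof}

\begin{teor}\label{compact}
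If $M$ is compact, then for any $\p$ and any smooth initial condition,
\eqref{pde} has a smooth solution on $M\times[0,\infty[$.
\end{teor}

\begin{proof}
The curvature of $\oM$ is bounded by translation invariance, so we may assume
$\oSec\ge-1$. Suppose that the short time solution has a maximal interval
$[0,T[$ with $T<\infty$. Theorem \ref{grad}, with $R\to\infty$, gives
$w\ge e^{-nT}\min_Mw(\cdot,0)$. By Lemmas \ref{curv} and \ref{higher} with
$K=U=M$, the function $u$ and all its derivatives are bounded on
$M\times[T/2,T[$. So $u$ extends smoothly to $t=T$, and short time existence
continues it beyond $T$, a contradiction.
\end{proof}

\section{Existence for complete $M$ and a locally Lipschitz initial condition}
\label{exist}

\begin{teor}\label{main}
Let $M$ be complete, compact or not, and let the sectional curvature of
$\oM=M\times_\p\re$ be bounded from below. For every locally Lipschitz
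$u_0:M\to\re$ there is a continuous function $u$ on $M\times[0,\infty[$, with
$u(\cdot,0)=u_0$, which is smooth for $t>0$ and whose graphs move by mean
curvature. If $u_0$ is smooth, $u$ is smooth up to $t=0$.
\end{teor}

\begin{proof}
We may assume $\oSec\ge-1$. By mollification and a partition of unity, choose
smooth functions $u_{0j}$ which converge to $u_0$ locally uniformly, and whose
gradients are bounded on each compact set independently of $j$. If $u_0$ is
smooth, take $u_{0j}=u_0$.

\smallskip
{\bf Approximate solutions.} Given $j$, choose a smooth proper function
$\beta:M\to[0,\infty[$ which vanishes on $B_{j+1}$, and a regular value $c>0$
of $\beta$. Then
\[
P=\{(x,y)\in M\times\re\ ;\ \beta(x)+y^2=c\}
\]
is a closed $n$-manifold. Give it the metric induced by $\tg+dy^2$, and pull
back $\p$ and $u_{0j}$ by the projection $P\to M$. Theorem \ref{compact} solves
\eqref{pde} for all time, with these data, over each component of $P$. The
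projection maps $B_{j+1}\times\{\sqrt c\}\subset P$ onto $B_{j+1}$ preserving
the Riemannian metric. So by restriction we get a smooth solution $u_j$ of the
original equation on $B_j\times[0,\infty[$, with $u_j(\cdot,0)=u_{0j}$. From
here on we work in $\oM$, and the geometry of $P$ plays no role.

\smallskip
{\bf Passage to the limit.} Given $R_0$ and $T$, define $R$ by
$\cosh R=2e^{2nT}\cosh(R_0+1)$. For $j\ge R$, Theorem \ref{grad} gives
\[
w_j\ge\tfrac12\,e^{-nT}\min_{B_R}w_j(\cdot,0)\ge2\delta
\qquad\text{on }B_{R_0+1}\times[0,T],
\]
with $\delta>0$ independent of $j$. By Lemma \ref{curv},
$|u_j-u_{0j}|\le C\sqrt t$ on $B_{R_0}\times[0,T]$. By Lemma \ref{higher}, all
derivatives of $u_j$ are bounded on $B_{R_0}\times[\tau,T]$ for each $\tau>0$,
and also for $\tau=0$ if $u_0$ is smooth. None of these bounds depends on $j$.

By the Arzel\`a--Ascoli theorem, a diagonal subsequence converges smoothly on
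compact subsets of $M\times\,]0,\infty[$ to a solution $u$ of \eqref{pde}. If
$u_0$ is smooth, the convergence is smooth up to $t=0$. In any case
$|u-u_0|\le C\sqrt t$ on $B_{R_0}\times\,]0,T]$, so $u$ extends continuously to
$t=0$ with the value $u_0$.
\end{proof}

\section{Convergence}\label{conv}

As $t\to\infty$ we need a gradient bound that does not deteriorate with time.
It comes from the supersolution $e^{nt}w$ and a different barrier, which is
Korevaar's \cite{Ko}; see \cite{DLR} for the elliptic estimate in warped
products. Let $K$, $U$ and $\chi$ be as in section \ref{LTE}.

\begin{lema}\label{kor}
Let $\oSec\ge-1$, and let $u$ be a smooth solution of \eqref{pde} on
$U\times[0,1]$ with $|u|\le1$. Then $w(\cdot,1)$ has a positive lower bound on
$K$ which depends only on $\oM$, $K$ and $U$.
\end{lema}

\begin{proof}
Let $\psi=s-1+3t\chi$. On the moving graph, $\psi\le3$ everywhere, $\psi\le0$
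where $t\chi=0$, and $\psi\ge1$ on $K\times\{1\}$. By \eqref{Lf} there is
$C=C(\oM,K,U)$ such that $\LL\psi\le C$ and
\[
1=X(\psi)=\langle\nabla\psi,X\rangle+w\,N(\psi)\le C\,(|\nabla\psi|+w).
\]
Put $\lambda=5C^3$. Wherever $w\le1/(2C)$ we have $|\nabla\psi|\ge1/(2C)$, and
so
\[
\LL e^{\lambda\psi}
=\lambda e^{\lambda\psi}\big(\LL\psi-\lambda|\nabla\psi|^2\big)<0 .
\]
Let $\e=e^{-3\lambda}/(2C)$ and $Z=e^{nt}w-\e(e^{\lambda\psi}-1)$. At a negative
minimum of $Z$ on ${\rm supp}\,\chi\times[0,1]$ we would have $t\chi>0$ and
$w\le1/(2C)$. Then $\LL Z>0$ there, which is impossible. Hence $Z\ge0$, and
$w(\cdot,1)\ge\e\,e^{-n}(e^\lambda-1)$ on $K$.
\end{proof}

\begin{teor}\label{limit}
Let $M$ be complete, and let $\oSec$ be bounded from below and satisfy
$\oSec\le-k^2$ for some $k>0$. Let $\ell$ be the distance to $M\times\{0\}$. If
$u$ is a solution as in Theorem \ref{main} and $\ell\le\ell_0$ on $M_0$, then
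\begin{equation}\label{decay}
\sinh(k\ell)\le e^{-nk^2t}\sinh(k\ell_0)\qquad\text{on }M_t ,
\end{equation}
and $u(\cdot,t)\to0$ in $C^\infty$ on compact sets as $t\to\infty$.
\end{teor}

\begin{proof}
We may assume $\oSec\ge-1$. The slice $M\times\{0\}$ is totally geodesic,
because it is the fixed set of the isometry $s\mapsto-s$. Apply Lemma
\ref{tube} in the universal cover $\widetilde M\times_\p\re$. It shows that
$y=\sinh^2(k\ell)$ is smooth, and that
$\oN^2\sinh(k\ell)\ge k^2\sinh(k\ell)\,\og$ where $\ell>0$. Hence
$\oN^2y\ge2k^2y\,\og$ there, and by continuity everywhere. Using \eqref{Lf} and
$|\oN\ell|=1$, we get
\[
\LL y\le-2nk^2y,\qquad|\nabla y|\le2k(1+y).
\]

Letting $R\to\infty$ in Lemma \ref{super} shows that a non-negative
supersolution on $M\times[0,T]$ keeps any positive lower bound that it has at
$t=0$. We use this twice. First,
\[
\LL\,\frac1{1+y}=-\frac{\LL y}{(1+y)^2}-\frac{2|\nabla y|^2}{(1+y)^3}
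\ge-\frac{8k^2}{1+y}.
\]
So $e^{8k^2t}/(1+y)$ is a positive supersolution, and therefore $y$ is bounded
on $M\times[0,T]$. Then $C-e^{2nk^2t}y$ is a positive supersolution on
$M\times[0,T]$ for large $C$. It stays above $C-\sinh^2(k\ell_0)$, which is
\eqref{decay}.

A curve of length less than $1$ that starts over $B_R$ stays over $B_{R+1}$.
Hence
\[
\ell(x,s)\ge\min\Big\{1,\ |s|\min_{B_{R+1}}\p\Big\}\qquad\text{for }x\in B_R ,
\]
and \eqref{decay} gives $u(\cdot,t)\to0$ locally uniformly. Now work on the
time intervals $[t-1,t]$, for large $t$. On each compact set, Lemma \ref{kor}
bounds $w$ from below, and then Lemma \ref{higher} bounds all derivatives of
$u$, independently of $t$. By the Arzel\`a--Ascoli theorem the convergence is
smooth.
\end{proof}

\begin{nota}
The pinching condition of \cite{BM} includes $\tSec\le-\mu_1$ and
$\tN^2\p\ge\mu_1\p\,\tg$ for some $\mu_1>0$. These inequalities give
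$\oSec\le-\mu_1$, so Theorem \ref{limit} contains (B).
\end{nota}

\end{document}
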